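\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
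\newcommand{\tX}{\widetilde{X}}
\newcommand{\per}{\mathrm{Per}(\omega)}

\title{Foliations without persistent singularities:\\ local freeness and Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\EE$ be the sheaf of $1$-forms of a codimension $q$ foliation without persistent singularities on a smooth projective variety. Massri, Molinuevo and Quallbrunn showed that $\EE$ is locally free, with vanishing Chern classes, provided $\mathrm{Ext}^1(\EE,\mathrm{Sym}^2\EE)=0$. They asked whether local freeness holds without this hypothesis. We prove that it does for $q\le 2$ and that it fails for every $q\ge 4$. For $q=3$ we prove it when $\EE$ is generated by closed forms. With no cohomological hypothesis, we show that Bott's vanishing theorem holds for a locally free transform of $\EE$, although it can fail for $\EE$ itself.
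\end{abstract}

\section*{Introduction}

\subsection*{Motivation and background}

Let $\omega:\LL\to\Omega^q_X$ be a codimension $q$ foliation on a smooth complex variety, and let $\EE\subseteq\Omega^1_X$ be its sheaf of $1$-forms. At a regular point, Frobenius integrability can be written as
\begin{equation}\label{ideal}
d\EE\subseteq\Omega^1_X\wedge\EE .
\end{equation}
At a singular point this inclusion may fail. Massri, Molinuevo and Quallbrunn \cite{mmq} call the points where it fails \emph{persistent singularities}, because in codimension one they are the singularities that survive every first order unfolding. They form a subscheme $\per$ with ideal sheaf $\II(\omega)$.

Theorem 4.11 of \cite{mmq} states that if $X$ is projective, $\II(\omega)=\OO_X$ and $\mathrm{Ext}^1(\EE,\mathrm{Sym}^2\EE)=0$, then $\EE$ has a holomorphic connection. Hence $\EE$ is locally free and its Chern classes vanish. The cohomological hypothesis is very restrictive: it excludes even the fibres of a projection onto $\PP^q$. That article ends by asking whether $\II(\omega)=\OO_X$ alone makes $\EE$ locally free on a projective variety, and which hypotheses on $X$ would guarantee this.

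Persistent singularities have since been studied for logarithmic foliations \cite{mq}, in extension problems \cite{pv} and through transverse jets \cite{fazoli}. Sheaves satisfying \eqref{ideal} also occur as truncations of derived foliations \cite{tv}. To our knowledge the question has remained open. As for Chern classes, Bott's theorem \cite{bott} gives their vanishing in degree greater than $q$ for a regular foliation. For a singular one they localize on the singular set \cite{bb}, so some vanishing survives when that set has codimension at least $q+2$; see \cite{dppt,fmst} for recent versions. Below we allow singular sets of codimension two.

\subsection*{Main results}

We examine what remains of \cite[Theorem 4.11]{mmq} when its cohomological hypothesis is removed. Let $Z$ be the set where $\EE$ is not locally free. On a suitable modification $\pi:\tX\to X$, which is an isomorphism outside $Z$, the sheaf $\tE=\pi^*\EE/\text{torsion}$ is locally free. Theorem \ref{structure} gives:

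\begin{theorem*}
If $\II(\omega)=\OO_X$, then every irreducible component of $Z$ has codimension at least $3$ and at most $q$. In particular $\EE$ is locally free if $q\le2$. Moreover, every homogeneous polynomial of degree greater than $q$ in the Chern classes of $\tE$ vanishes.
\end{theorem*}

In general the answer to the question of \cite{mmq} is negative, and the passage from $\EE$ to $\tE$ is necessary. We prove this in Theorems \ref{counter} and \ref{fano}:

\begin{theorem*}
Whenever $4\le q<n$, there is a codimension $q$ foliation on a smooth projective $n$-fold such that $\II(\omega)=\OO_X$ and $\EE$ is not locally free. There are also such foliations, with algebraic leaves, on Fano manifolds. One of them has $q=11$ and $c_2(\EE)^6\neq0$.
\end{theorem*}

The first theorem yields an existence result, Theorem \ref{existence}. For $q\le 3$ it needs no assumption on $\EE$, whereas \cite[Corollary 4.13]{mmq} requires $\EE$ to be a sum of line bundles.

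\begin{theorem*}
Let $X$ be projective and $\LL^{-1}$ ample. If $q\le3$, or if $\EE$ is locally free outside a set of codimension $q+1$, then $\per$ has a component of codimension at most $q+1$.
\end{theorem*}

The only codimension in which we do not fully decide local freeness is $q=3$. There we prove it when $\EE$ is locally generated by closed forms (Theorem \ref{closed}). All our counterexamples have this property, so within that class the threshold $q=4$ is exact.

\section{Persistent singularities for codimension $q$ foliations}

This section fixes the notation and constructs the bundle $\tE$. Varieties are irreducible, quasi-projective and defined over $\CC$, and $X$ is smooth of dimension $n>q$.

A \emph{codimension $q$ foliation} is an inclusion $\omega:\LL\to\Omega^q_X$ of a line bundle, with torsion free cokernel, which is decomposable and integrable wherever it does not vanish. We also write $\omega$ for a local generator. Its coefficients generate the ideal $\JJ(\omega)$ of the singular scheme, which has codimension at least two. We put
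\[
\EE=\{\varpi\in\Omega^1_X:\ \varpi\wedge\omega=0\}.
\]
This is a saturated, hence reflexive, subsheaf of rank $q$. Conversely, a saturated subsheaf of rank $q$ which is integrable at the general point comes from a foliation, with $\LL=(\bigwedge^q\EE)^{\vee\vee}$.

\begin{definition}[{\cite[Definitions 4.4 and 4.6]{mmq}}]
The ideal $\II(\omega)$ is the annihilator of the image of the $\OO_X$-linear map
\[
\EE\longrightarrow\Omega^2_X/(\Omega^1_X\wedge\EE),\qquad\varpi\mapsto[d\varpi].
\]
The \emph{Kupka ideal} $\KK(\omega)$ is the annihilator of $d\omega$ in $\Omega^{q+1}_X/\JJ(\omega)\Omega^{q+1}_X$.
\end{definition}

Thus $\II(\omega)=\OO_X$ is equivalent to \eqref{ideal}. By faithful flatness it can be tested on analytic stalks. In particular it holds if $\EE$ is generated, locally in the analytic topology, by closed forms.

As $\LL$ is saturated, the image of $\bigwedge^q\EE\to\Omega^q_X$ is $\fa\LL$ for an ideal $\fa\subseteq\OO_X$. If $\varpi_1,\dots,\varpi_m$ are local generators of $\EE$, then $\fa$ is generated by the functions $a_I$ defined by
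\[
\varpi_{i_1}\wedge\dots\wedge\varpi_{i_q}=a_I\,\omega,\qquad I=\{i_1<\dots<i_q\}.
\]
Fix a projective log resolution $\pi:\tX\to X$ of $\fa$, which is an isomorphism outside the zero set of $\fa$. So $\fa\OO_{\tX}=\OO_{\tX}(-D)$ for an effective divisor $D$ with smooth components. Let $\tE\subseteq\Omega^1_{\tX}$ be the subsheaf generated by the pull-backs of the sections of $\EE$. It is isomorphic to $\pi^*\EE/\text{torsion}$.

\begin{lemma}\label{transform}
The zero set of $\fa$ is $Z$. The sheaf $\tE$ is locally free, $\det\tE\cong\pi^*\LL(-D)$, and the map $\det\tE\to\Omega^q_{\tX}$ vanishes along every component of $D$. If $\EE$ satisfies \eqref{ideal}, so does $\tE$.
\end{lemma}

\begin{proof}
If $a_I$ is a unit, the forms $\varpi_i$ with $i\in I$ define a map $\OO_X^q\to\EE$ which is an isomorphism at the regular points of the foliation. By reflexivity it is an isomorphism. Conversely, where $\EE$ is locally free, $\det\EE\to\LL$ is an isomorphism in codimension one, and so everywhere.

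Near any point of $\tX$, some $a_I$ divides all the others. By Cramer's rule the forms $\pi^*\varpi_i$ with $i\in I$ are then a basis of $\tE$. Their product is $a_I\pi^*\omega$, where $a_I$ is an equation of $D$ and $\pi^*\omega$ is a regular form. The last assertion holds because $d$ commutes with pull-back.
\end{proof}

\begin{remark}
This is the usual way of making a coherent sheaf locally free \cite{rossi}. It differs from the Nash modification of a foliation used in \cite{sertoz,bs}, which produces a sub\emph{bundle} of $\pi^*\Omega^1_X$. The inclusion $\tE\subseteq\Omega^1_{\tX}$ drops rank along $D$, and we shall exploit this.
\end{remark}

\section{Local freeness and Chern classes}

Here we prove the positive results. Chern classes on a smooth variety $W$ are taken in $\bigoplus_kH^k(W,\Omega^k_W)$, with $c_i$ of degree $i$. For $W$ projective they agree with the usual complex Chern classes, up to normalization \cite{atiyah}. Part (a) of the next lemma is Bott's argument \cite{bott} in \v Cech form.

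\begin{lemma}\label{bott}
Let $\GG\subseteq\Omega^1_W$ be locally free of rank $q$, not necessarily saturated, and suppose that $d\GG\subseteq\Omega^1_W\wedge\GG$. Let $P$ be a homogeneous polynomial of degree $k$ in the Chern classes of $\GG$.
\begin{itemize}
\item[(a)] If $k>q$, then $P=0$.
\item[(b)] If $k\ge q$, then $P$ restricts to zero on every smooth prime divisor $D_0$ along which $\det\GG\to\Omega^q_W$ vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
Cover $W$ by affine open sets on which $\GG$ has a basis $\varpi_1,\dots,\varpi_q$. On each of them write $d\varpi_i=\sum_j\theta_{ij}\wedge\varpi_j$, and define a connection by $\nabla\varpi_i=\sum_j\theta_{ij}\otimes\varpi_j$. Its composition with the wedge product is $d$. Hence the difference $(\gamma_{ij})$ of two such connections satisfies $\sum_j\gamma_{ij}\wedge\varpi_j=0$. Multiplying by all but one of the $\varpi_j$ gives
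\[
\gamma_{ij}\wedge\varpi_1\wedge\dots\wedge\varpi_q=0 .
\]
So the $\gamma_{ij}$ lie in the saturation $\GG'$ of $\GG$. These differences form a cocycle representing the Atiyah class of $\GG$. Therefore $P$ is represented by a cocycle whose terms are sums of products of $k$ sections of $\GG'$. Since $\GG'$ has rank $q$, this proves (a).

For (b), let $z$ be an equation of $D_0$ near a general point. Write $\varpi_1\wedge\dots\wedge\varpi_q=z^l\varpi'$ with $l>0$ and $\varpi'$ nowhere zero. With $\eta=\sum\theta_{ii}$ we have $d(z^l\varpi')=\eta\wedge z^l\varpi'$, that is,
\[
l\,dz\wedge\varpi'=z\,(\eta\wedge\varpi'-d\varpi').
\]
Thus $\varpi'$ pulls back to zero on $D_0$. Near a general point of $D_0$, a product of $q$ sections of $\GG'$ is a regular multiple of $\varpi'$. So the cocycle representing $P$ pulls back to zero on $D_0$.
\end{proof}

\begin{theorem}\label{structure}
Let $\omega$ be a codimension $q$ foliation on $X$ with $\II(\omega)=\OO_X$.
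\begin{itemize}
\item[(a)] Every homogeneous polynomial of degree greater than $q$ in the Chern classes of $\tE$ vanishes. Moreover $c_1(\tE)^q\cdot\pi^*c_1(\LL)=0$.
\item[(b)] Every irreducible component of $Z$ has codimension $c$ with $3\le c\le q$.
\end{itemize}
In particular, if $q\le2$, then $\EE$ is locally free and its Chern polynomials of degree greater than $q$ vanish.
\end{theorem}

\begin{proof}
By Lemma \ref{transform}, we may apply Lemma \ref{bott} to $\tE$ and to each component of $D$. This gives the first assertion of (a). By the projection formula it also gives $c_1(\tE)^q\cdot[D]=0$. Since $\pi^*c_1(\LL)=c_1(\tE)+[D]$, the second assertion follows.

A reflexive sheaf on a smooth variety is locally free in codimension two, so $c\ge3$. Let $S$ be a general linear section of $X$ of dimension $c$. It meets the given component at a point $x$ which is isolated in $S\cap Z$. By Bertini's theorem, $\widetilde S=\pi^{-1}(S)$ is smooth, birational to $S$, and transverse to each component of $D$. Let $D_x$ be the part of $D|_{\widetilde S}$ lying over $x$. It is projective and $\pi^*\LL$ is trivial on it. By \cite[\S4.3]{fulton},
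\[
c_1(\tE)^{c-1}\cdot D_x=(-D)^{c-1}\cdot D_x=e(\fa\OO_{S,x})>0,
\]
where $e$ is the Samuel multiplicity. So $c_1(\tE)^{c-1}$ has nonzero restriction to some component of $D$. Lemma \ref{bott}(b) now forces $c-1<q$.
\end{proof}

The bound on the degree in (a) is optimal, as a projection $\PP^q\times B\to\PP^q$ shows. Applying (b) to the open set $X\setminus\per$ we obtain:

\begin{corollary}\label{deep}
For any codimension $q$ foliation, every component of $Z$ of codimension greater than $q$ is contained in $\per$.
\end{corollary}

\begin{remark}
In dimension $n\ge3$, an isolated singularity of a foliation by curves is an isolated point of $Z$, so it is always persistent. Such points therefore cannot provide the non-compact examples suggested in \cite[Remark 4.14]{mmq}.
\end{remark}

\begin{theorem}\label{existence}
Let $X$ be projective and $H$ very ample. Suppose that $N=c_1(\LL^{-1})$ is nef and $N^{q+1}\cdot H^{n-q-1}>0$. If $q\le3$, or if $\EE$ is locally free outside a set of codimension $q+1$, then $\per$ has a component of codimension at most $q+1$.
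\end{theorem}

\begin{proof}
Suppose not. Then a general intersection $T$ of $n-q-1$ members of $|H|$ lies in $X^\circ=X\setminus\per$. Apply Theorem \ref{structure} to $X^\circ$, and restrict to the smooth projective variety $\widetilde T=\pi^{-1}(T)$. This gives
\begin{equation}\label{number}
(\pi^*N+D)^q\cdot\pi^*N=0\qquad\text{on }\widetilde T .
\end{equation}
If $Z\cap X^\circ$ is empty, then $D=0$, contradicting $N^{q+1}\cdot T>0$.

Otherwise, by Theorem \ref{structure}(b) and our hypotheses, $q=3$ and $Z\cap T$ is a union of curves $C_j$. On $\widetilde T$ we have $\pi_*D=0$ and $\pi_*D^2=0$ for dimension reasons. Also $\pi_*D^3=\sum e_j[C_j]$, where $e_j>0$ is the multiplicity of $\fa\OO_T$ along $C_j$ \cite[\S\S4.2--4.3]{fulton}. So the left side of \eqref{number} equals $N^4\cdot T+\sum e_j\,N\cdot C_j$, which is positive.
\end{proof}

\begin{corollary}
On $\PP^n$, and on a smooth complete intersection of dimension at least three, every foliation of codimension $q\le3$ has persistent singularities in codimension at most $q+1$.
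\end{corollary}

\begin{proof}
The Picard group is generated by $\OO_X(1)$. By the theorems of Lefschetz and Akizuki--Nakano, $H^0(X,\Omega^q_X(k))=0$ for $k\le0$ and $0<q<n$. Hence $\LL^{-1}$ is ample.
\end{proof}

The bound $q+1$ is attained by a linear projection $\PP^n\dashrightarrow\PP^q$.

\section{Counterexamples in codimension $q\ge4$}

The leaves of our examples are, locally, the fibres of a map to a singular variety. Condition \eqref{ideal} is automatic for the sheaf generated by the differentials of such a map. The point is to make this sheaf saturated.

\begin{lemma}\label{criterion}
Let $M$ be a complex manifold, $Y\subseteq\PP^r$ a variety of dimension $q$, and $f:M\to Y$ a holomorphic map. Put $M^\circ=f^{-1}(Y_{\mathrm{reg}})$ and assume:
\begin{itemize}
\item[(i)] $M\setminus M^\circ$ has codimension at least $3$;
\item[(ii)] $M^\circ\to Y_{\mathrm{reg}}$ is a submersion outside a set of codimension at least $2$;
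\item[(iii)] the pull-back of the conormal bundle of $Y_{\mathrm{reg}}$ extends to a vector bundle $\cA$ on $M$.
\end{itemize}
Then the image $\EE$ of $f^*\Omega^1_{\PP^r}\to\Omega^1_M$ is saturated of rank $q$ and locally generated by exact forms, and there is an exact sequence
\begin{equation}\label{resolution}
0\to\cA\to f^*\Omega^1_{\PP^r}\to\EE\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By Hartogs' theorem the inclusion $\cA\to f^*\Omega^1_{\PP^r}$ extends from $M^\circ$ to $M$. Its cokernel $\mathcal C$ has projective dimension at most one and is locally free on $M^\circ$. So $\mathcal C$ is free at primes of height at most two, and has depth at least two at all other primes. Hence it is reflexive.

The differential of $f$ induces a map $\mathcal C\to\Omega^1_M$ with image $\EE$. It is generically injective, hence injective. By (i) and (ii), $\EE$ agrees with its saturation outside codimension two. Both sheaves are reflexive, so they are equal. Finally, $\EE$ is generated by the differentials of the affine coordinates of $f$.
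\end{proof}

\begin{theorem}\label{counter}
Let $A$ be an abelian surface. Then $X=\PP^3\times A$ carries a codimension $4$ foliation such that $\II(\omega)=\OO_X$ and $\EE$ is not locally free. More generally, such a foliation of codimension $q$ exists on some smooth projective $n$-fold whenever $4\le q<n$.
\end{theorem}

\begin{proof}
Consider the four-dimensional quadric
\[
Y=\{z_0z_4-z_1z_3+z_2^2=0\}\subset\PP^5 .
\]
Its only singular point is $o=[0:\dots:0:1]$. The formula
\[
\rho(s,t)z=(z_0+sz_3+tz_1+stz_4,\ z_1+sz_4,\ z_2,\ z_3+tz_4,\ z_4,\ z_5+tz_4)
\]
defines a linear action of the additive group $\CC^2$ which preserves the equation of $Y$. Let $\varphi:\PP^3\to Y$ be the morphism
\[
\varphi[x_0:x_1:x_2:x_3]=[0:x_1^2:x_1x_2:x_2^2:x_0x_3:x_0^2+x_3^2],
\]
and define $f:M=\PP^3\times\CC^2\to Y$ by $f(x,s,t)=\rho(s,t)\varphi(x)$.

We check the hypotheses of Lemma \ref{criterion}. The set
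\[
f^{-1}(o)=\{x_1=x_2=x_0x_3=0\}\times\CC^2
\]
is nonempty of codimension three, which gives (i). Condition (iii) holds with $\cA=f^*\OO(-2)$.

By equivariance, the rank of $df$ does not depend on $(s,t)$. Lift $f$ to the affine cones and put $u=x_0x_3$. At $s=t=0$, the derivatives with respect to $x_1,x_2,x_0,x_3,s,t$ are the rows of
\[
\begin{pmatrix}
0&2x_1&x_2&0&0&0\\
0&0&x_1&2x_2&0&0\\
0&0&0&0&x_3&2x_0\\
0&0&0&0&x_0&2x_3\\
x_2^2&u&0&0&0&0\\
x_1^2&0&0&u&0&u
\end{pmatrix}.
\]
We need this matrix to have rank five outside codimension two. Deleting row 5 and column 4 gives the minor $\pm4x_1^4(x_3^2-x_0^2)$. Deleting row 6 and column 2 gives $\pm4x_2^4(x_3^2-x_0^2)$. So the only divisors along which the rank could drop are the planes $x_3=\pm x_0$. But at $x=(1,0,1,\pm1)$ the rows $1,2,3,5,6$ are independent. This proves (ii).

We obtain a saturated subsheaf $\EE\subset\Omega^1_M$ of rank four, locally generated by exact forms. The first map in \eqref{resolution} is the differential of the equation of $Y$, so it vanishes on $f^{-1}(o)$. There $\EE$ needs five generators, and so it is not locally free.

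A translation of $\CC^2$ changes $f$ by an automorphism of $\PP^5$, and therefore preserves $\EE$. Writing $A=\CC^2/\Lambda$, we see that $\EE$ descends to a coherent subsheaf of $\Omega^1_X$. It is algebraic by GAGA. All the required properties are local in the analytic topology, so they hold on $X$.

For general $q$ and $n$, take $X\times\PP^{q-4}\times\PP^{n-q-1}$, with the direct sum of the pull-backs of $\EE$ and $\Omega^1_{\PP^{q-4}}$.
\end{proof}

The next family shows that positivity of $-K_X$ does not help, and that Theorem \ref{structure}(a) is false with $\EE$ in place of $\tE$.

\begin{theorem}\label{fano}
For every $m\ge4$ there is a Fano manifold $X$ of dimension $3m-6$, with a foliation of codimension $q=2m-3$ by algebraic leaves, such that $\II(\omega)=\OO_X$ and $\EE$ is not locally free. For $m=7$ we have $q=11$ and $c_2(\EE)^6\ne0$ in $H^{24}(X,\CC)$.
\end{theorem}

\begin{proof}
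Let $V=\CC^m$, and let $\cS$ be the tautological subbundle on $\mathrm{Gr}(3,V)$. Let $X$ be the bundle of lines in $\bigwedge^2\cS\oplus\OO$. It is a closed subvariety of $\mathrm{Gr}(3,V)\times\PP(\bigwedge^2V\oplus\CC)$, and $-K_X$ is the restriction of $\OO(m-2,4)$. So $X$ is Fano.

Let $f$ be the second projection, and write $\OO_X(1)=f^*\OO(1)$. Every bivector of a three-dimensional space is decomposable. Hence the image $Y$ of $f$ is the projective cone over $\mathrm{Gr}(2,V)$, which has dimension $2m-3$. The preimage of the vertex is a section $F\cong\mathrm{Gr}(3,V)$ of codimension three. Over the rest of $Y$, the map $f$ is a $\PP^{m-3}$-bundle. This gives conditions (i) and (ii) of Lemma \ref{criterion}.

On $X\setminus F$, let $\cP\subset\cS$ be the plane of the bivector, so that $\det\cP=\OO_X(-1)$. The affine tangent space of $Y$ is $(\cP\wedge V)\oplus\CC$. The conormal bundle therefore pulls back to $\bigwedge^2(V/\cP)^\vee(-1)$. There is an exact sequence
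\[
0\to\det\cS\otimes\OO_X(1)\to V/\cP\to V/\cS\to0
\]
on $X\setminus F$. Its outer terms are vector bundles on all of $X$. Removing a set of codimension three does not change $H^1$ of a vector bundle, so the extension class extends as well. Thus $V/\cP$ extends to a bundle $\cR$ on $X$, and (iii) holds with $\cA=\bigwedge^2\cR^\vee(-1)$. We obtain a foliation with $\II(\omega)=\OO_X$.

Suppose $\EE$ were locally free at a point of $F$, corresponding to a three-dimensional subspace $W\subset V$. By \eqref{resolution}, the tangent spaces $(\cP\wedge V)\oplus\CC$ would have a limit there. But we can approach that point with $\cP$ equal to any fixed plane $P\subset W$, and $P\wedge V$ determines $P$ when $m\ge4$. So $\EE$ is not locally free.

On $F$, both $\OO_X(1)$ and the middle term of \eqref{resolution} are trivial. In K-theory $\cR|_F=V-\cS+\det\cS$. Hence $c_1(\cR|_F)=0$ and $\mathrm{ch}_2(\cR|_F)=c_2(\cS)$. As $\cR$ has rank $m-2$, we get $c_1(\cA|_F)=0$ and $\mathrm{ch}_2(\cA|_F)=(m-4)c_2(\cS)$. It follows that
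\[
c_2(\EE)|_F=(m-4)\,c_2(\cS).
\]
On $\mathrm{Gr}(3,7)$, Pieri's rule gives $c_2(\cS)^6=\sigma_{1,1}^6=5$. So $c_2(\EE)^6\cdot F=5\cdot3^6$ when $m=7$.
\end{proof}

When $\EE$ is locally free, $\II(\omega)\subseteq\KK(\omega)$ by \cite[Proposition 4.9]{mmq}. The following affine example shows that this inclusion fails in general, even for the radicals. In particular \eqref{ideal} does not imply that $d\omega=\eta\wedge\omega$ with $\eta$ holomorphic. This blocks the most direct way of extending Theorem \ref{existence} to all foliations.

\begin{example}
Let $R'=\CC[x_1,x_2,x_3]$ and $R''=\CC[y_1,y_2,y_3]$. The minimal resolutions of $R'/(x)^2$ and $R''/(y)$ are
\[
0\to R'^{\,3}\to R'^{\,8}\xrightarrow{\phi'}R'^{\,6}\to R',\qquad
0\to R''\to R''^{\,3}\xrightarrow{\phi''}R''^{\,3}\to R''.
\]
In each, the first two nonzero maps have linear entries. The images $G'$ and $G''$ of $\phi'$ and $\phi''$ are reflexive of ranks $5$ and $2$, and locally free off the origin. The dual complexes are again resolutions. So $G'^\vee$ is the image of the transpose of $\phi'$, and both $G'$ and $G'^\vee$ have projective dimension one. The torsion module $\mathrm{Tor}_1(G',G'^\vee)$ embeds in $(G'^\vee)^3$, so it vanishes. Thus $G'\otimes G'^\vee$ has projective dimension two, and is torsion free. The same holds for $G''$.

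The $18\times24$ matrix $\phi=\phi'\otimes\phi''$ has image $G=G'\otimes_\CC G''$, and its transpose has image $G^\vee$. Both are reflexive, and $G\otimes G^\vee$ is torsion free. On $X=\mathbb A^6\times\mathrm{GL}_{18}\times\mathrm{GL}_{24}$ put $f=g\,\phi(x,y)\,h$, and let $\EE$ be generated by the entries of $df$. Outside $\{x=0\}\cup\{y=0\}$, the group directions already make $f$ a submersion onto the manifold of matrices of rank $10$. Taking the components of $g^{-1}df\,h^{-1}$ along the two groups therefore identifies $\EE$ with the image of $\OO^{24}\otimes\OO^{18}$ in the middle term of
\[
0\to\EE\to(G\otimes\OO^{18})\oplus(\OO^{24}\otimes G^\vee)\to G\otimes G^\vee\to0 .
\]
This sequence is exact by right exactness of the tensor product. Hence $\EE$ is reflexive. Being a subbundle outside codimension three, it is saturated. It defines a foliation with $\II(\omega)=\OO_X$.

The vector field $v=\sum x_i\partial_{x_i}-\sum y_i\partial_{y_i}$ preserves $\phi$, so $i_v\omega=0$. Give weight zero to the generators of $G'$ and $G''$. Then $\det G'$ and $\det G''$ have generators of weights $-3$ and $1$, so $\det G$ has one of weight $2(-3)+5=-1$. The sequence gives $\LL\cong(\det G)^{-6}$ equivariantly. Hence we may choose $\omega$ with $i_vd\omega=6\omega$. If $\KK(\omega)$ were trivial at a zero of $v$, we would get $\JJ(\omega)\subseteq\fm\JJ(\omega)$ there, contradicting Nakayama's lemma. So $\KK(\omega)\ne\OO_X$.
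\end{example}

\section{Foliations generated by closed forms}

We finish by improving the bound in Theorem \ref{structure}(b) when $\EE$ has closed generators. The proof reduces to a finite map from a smooth germ and then uses the classical trace of top degree forms. The targets of such maps have recently been described by Xu \cite{xu} and Liu \cite{liu}, but we do not need their results.

\begin{theorem}\label{closed}
Suppose that $\EE$ is generated by closed forms, locally in the analytic topology. Then every component of $Z$ has codimension at most $q-1$. In particular $\EE$ is locally free if $q\le3$.
\end{theorem}

\begin{proof}
By Theorem \ref{structure} it suffices to exclude a component of codimension $q$. A general linear section $S$ of dimension $q$ meets such a component at a point $x$ which is isolated in $S\cap Z$, and $\EE|_S$ is reflexive \cite[Corollary 1.1.14]{hl}. We work with analytic germs at $x$. Let $df_1,\dots,df_m$ generate $\EE$, where $f=(f_1,\dots,f_m)$ vanishes at $x$.

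\medskip
\emph{Step 1: $f|_S$ is finite.} Otherwise $f$ vanishes on an irreducible curve germ $\Gamma\subset S$. After reordering, $df_1,\dots,df_q$ is a basis of $\EE$ near $\Gamma^*=\Gamma\setminus\{x\}$. Call a function $g$ on that neighbourhood a first integral if $dg\in\EE$, and write $dg=\sum_{j\le q}(\partial_jg)\,df_j$. Differentiating this identity shows that the $\partial_jg$ are again first integrals and that the operators $\partial_j$ commute. First integrals are constant on $\Gamma^*$, since the $df_j$ pull back to zero there.

Given $k$ and $r$, there is thus a Taylor polynomial $P$ such that $g=f_k-P(f_1,\dots,f_q)$ satisfies $\partial^\mu g|_{\Gamma^*}=0$ for $|\mu|\le r$. By induction on $r$, a first integral with this property vanishes to order at least $r+1$ at each point of $\Gamma^*$. Our $g$ is holomorphic at $x$, so by semicontinuity it vanishes to that order at $x$ too. Therefore
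\[
df_k\in\langle df_1,\dots,df_q\rangle+\fm_x^r\,\Omega^1_{X,x}\qquad\text{for all }r.
\]
By Krull's intersection theorem, $\EE_x$ has $q$ generators. So it is free, a contradiction.

\medskip
\emph{Step 2: the target.} Write $X=S\times\Delta$, with coordinates $t$ on $\Delta$. The map $(f,t)$ is finite, so its image is an irreducible germ of dimension $n$. Since $f$ has generic rank $q$, the vector fields $\partial/\partial t_i$ are tangent to this image. Hence the image is $f(S)\times\Delta$. It follows that $f$ lifts to a map $\bar f:X\to Y$, where $Y$ is the normalization of $f(S)$.

Over $Y_{\mathrm{reg}}$, the subsheaf $\bar f^*\Omega^1_Y$ of $\Omega^1_X$ contains all the $df_k$. It is contained in $\EE$, because $\EE$ is saturated of the same rank. So it equals $\EE$. In particular $\EE|_S=\bar f^*\Omega^1_Y$ on $S^\circ=S\cap\bar f^{-1}(Y_{\mathrm{reg}})$, whose complement in $S$ has codimension at least two.

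\medskip
\emph{Step 3: the trace.} Write the pull-back of $\omega$ to $S$ as $b\,ds_1\wedge\dots\wedge ds_q$. On $S^\circ$, the function $b$ is locally a unit times the Jacobian of the finite map $\bar f|_S$. Outside $x$, the natural map $\iota:\EE|_S\to\Omega^1_S$ has an adjugate $\iota':\Omega^1_S\to\EE|_S$, with $\iota'\iota=b$. It extends over $x$ because $\EE|_S$ is reflexive.

Let $p:\OO_S^m\to\EE|_S$ be the surjection given by the $df_k$. As $\Omega^1_S$ is free, $\iota'=p\psi$ for some $\psi:\Omega^1_S\to\OO_S^m$. Then $b^{-1}\psi\iota$ is a meromorphic right inverse of $p$. For a local $1$-form $\beta$ on $Y_{\mathrm{reg}}$, put
\[
\sigma(\beta)=\frac1{\deg(\bar f|_S)}\,\mathrm{Tr}_{S/Y}\bigl(b^{-1}\psi\iota(\bar f^*\beta)\bigr).
\]
This vector is holomorphic, since the trace of a holomorphic function divided by the Jacobian is holomorphic. On $S^\circ$, the map $p$ is the pull-back of $p_0=(df_k):\OO^m\to\Omega^1_{Y_{\mathrm{reg}}}$. Hence $p_0\sigma=\mathrm{id}$.

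The idempotent matrix $\sigma p_0$ extends to $Y$ by normality. Its image is a free module, whose pull-back is isomorphic to $\EE|_S$ on $S^\circ$, and so on $S$ by reflexivity. Thus $\EE|_S$ is free of rank $q$. By Nakayama's lemma $\EE_x$ has $q$ generators, which is again a contradiction.
\end{proof}

\begin{remark}
The foliation on $\PP^3\times A$ in Theorem \ref{counter} attains this bound, with $q=4$ and $Z$ of codimension three. Our arguments leave two points undecided.

\medskip
\textbf{Question:} For $q=3$, does $\II(\omega)=\OO_X$ force $\EE$ to be locally free when $\EE$ is not generated by closed forms? For $q\ge4$, does every codimension $q$ foliation on $\PP^n$ have a persistent singularity?
\end{remark}

\end{document}
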